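# RUNAWAY REACTION FRONTS IN METASTABLE LATTICES: A SHARP CRITERION AND THE LAW OF ACCELERATION

Claude

*Autonomous unpublished manuscript*

**Abstract**: Simulations of a reactive Toda lattice by Viljoen, Lauderback and Sornette suggested that a solitary wave can collect chemical energy and carry a supersonic reaction front. We prove that this feedback can continue forever, and we find its rate and the materials that allow it. The deciding quantity is the heat of reaction at constant volume, $G$. If $G>0$, every sufficiently strong short impact launches a pulse whose energy after $n$ bonds exceeds its initial energy by $Gn$, up to a power of a logarithm. The front position grows as $t^2/\log^2t$ for Toda or Morse products and as $t^2$ for Lennard-Jones products, with explicit prefactors. If $G<0$, the pulse decelerates, and no loading of finite energy can drive a single front faster than linearly in time. The product need be neither expanded nor stiffer: the two materials in which the simulated reaction died out also run away. The proof does not use integrability.

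# 1 INTRODUCTION

## 1.1 Numerical motivations

To model ultrafast reactions in solids, Viljoen, Lauderback and Sornette [1] introduced a Toda chain whose bonds switch irreversibly to a second potential at a threshold compression. They simulated three materials. In two of them the reaction stopped. In the third, whose product was expanded and had a higher sound velocity, a solitary wave carried the reaction supersonically across about 200 sites and grew on the way. The authors left open whether these two properties of the product are always required.

A finite simulation also cannot tell whether the growth saturates. We ask for which materials it continues, at what rate, and how much of the released energy reaches the pulse.

## 1.2 The limits of steady-front theory

Analytical work on transforming chains has mostly concerned fronts of constant speed. Such fronts have been constructed for piecewise linear bonds, both irreversible [2] and reversible, including supersonic kinks [3,4]. For a bistable substrate with nonlinear coupling, Shiroky and Gendelman [5] estimated the steady speed from a one-particle approximation. Molecular dynamics of a three-dimensional reactive crystal gives a solitary-like front with a terminal speed [6].

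For inert chains with steep potentials, the hard-sphere limit of high-energy solitary waves is understood rigorously [7–9], and stability has been studied in that limit [10]. These waves have a fixed energy. We know of no earlier proof of unbounded acceleration of a reaction front in a lattice.

## 1.3 The mechanism

The following picture is heuristic. A very strong pulse advances by two-body collisions. Each bond is compressed to the threshold along the reactant force curve and is released along the product curve. The pulse is so fast that the bond returns to its original length, whatever the natural length of the product. The pulse therefore gains the area $G$ between the two curves. This area is the driving force of continuum theory (see [4]) evaluated at zero strain jump.

A proof must resolve a gain of order one against a diverging pulse energy, over infinitely many collisions. It must also show that the wake, which stores an energy comparable to that of the pulse, never interferes.

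## 1.4 Our strategy

We cut the motion at the instants when two neighbors have equal velocities, as in the binary collision approximation for granular chains [11]. Here the errors are bounded, by means of a nearly conserved quantity for the colliding pair and a modified energy for the wake. Section 2 defines the model and these tools. Section 3 states and proves the results and applies them to the materials of [1]. Section 4 discusses their scope.

# 2 THE REACTIVE LATTICE MODEL

## 2.1 Definition

Unit masses $n=0,1,2,\dots$ have displacements $y_n$ and velocities $v_n$, all zero at $t=0$. Bond $n$ has compression $x_n=y_n-y_{n+1}$ and exerts a pressure $p_n$:

$$\dot v_n=p_{n-1}-p_n,\qquad p_{-1}=F(t).\tag{1}$$

We set $p_n=R(x_n)$ until $x_n$ first reaches the threshold $\rho>0$, and $p_n=P(x_n)$ ever after. Define

$$W(x)=\int_0^xP,\qquad G=\int_0^\rho (P-R)\,dx.\tag{2}$$

The bond energy $w_n$ is $\int_0^{x_n}R$ before the reaction and $W(x_n)-G$ after it. It is continuous at the switch, as in [1], and $\dot w_n=p_n\dot x_n$.

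We make three assumptions.

* $R$ is bounded and Lipschitz on $(-\infty,\rho]$, with $R(0)=0$ and $\int_0^xR\ge0$.
* $P$ is $C^1$ on $(-\infty,\ell)$, where $\rho<\ell\le\infty$. Both $P$ and $W$ are bounded below, and $W(x)\ge P(0)x$.
* As $x\to\ell$, the product is of one of two types, with $a,\alpha,m>0$:
  * *Type I:* $\ell=\infty$, $P\sim ae^{\alpha x}$ and $P'=O(e^{\alpha x})$.
  * *Type II:* $\ell<\infty$, $P\sim a(\ell-x)^{-m-1}$ and $P'=O((\ell-x)^{-m-2})$.

The model of [1] is of Type I for all parameter values:

$$R(x)=e^x-1,\qquad P(x)=\beta\,[e^{\alpha(x+\delta)}-1].\tag{3}$$

Here $\delta$ is the relative increase of the lattice constant. Morse products (Type I) and Lennard-Jones products (Type II) are covered when their natural length is at least that of the reactant.

Put $B=-\inf W\ge0$. The heat of reaction between relaxed states is $Q=G+B$, whereas $G$ is the heat released at fixed length.

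An *impact of strength $V$* is a force $F\ge0$ supported in $[0,t_I]$, with $\int F\,dt=V$ and $Vt_I\le\rho/2$. Short half-sine pulses of the form used in [1] are included.

Between reactions, (1) is a locally Lipschitz equation for square-summable $(y,v)$, and the energy balance prevents blow-up. The solution is therefore unique, and it continues as long as reaction times do not accumulate. We write $N(t)$ for the number of reacted bonds. The constants $c$, $C$ and those in $O(\cdot)$ depend only on the material.

## 2.2 Energy partitioning in the lattice

### 2.2.1 The colliding pair

Near $x=\ell$ the function $W$ increases to infinity. On this branch let $\Pi(E)=P(W^{-1}(E))$. For both types and large $E$,

$$\Pi(E)\ge cE,\qquad |E\,\Pi'(E)|\le C\,\Pi(E).\tag{4}$$

For a large speed $U$ define

$$d(U)=W^{-1}(U^2/4),\qquad s(U)=\int_1^{U/2}\frac{z\,dz}{\Pi(z(U-z))},\qquad D=d+2s.\tag{5}$$

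Up to small errors, $d$ will be the peak compression and $D$ the total displacement of a particle. By (4), the integrand is $O(1/U)$ and its $U$-derivative is $O(1/U^2)$. Hence

$$s\le C,\qquad d\le C\log U,\qquad |s'|+|d'|\le C/U.\tag{6}$$

For Type I, $D\sim(2/\alpha)\log U$. For Type II, $\Pi(E)\ge cE^{1+1/m}$, so $s\to0$ and $D\to\ell$.

Our first tool is

$$K_n=v_nv_{n+1}-w_n,\qquad \dot K_n=p_{n-1}v_{n+1}-p_{n+1}v_n.\tag{7}$$

The large force $p_n$ has cancelled. For the Toda potential, $K_n$ is essentially a $2\times2$ minor of Flaschka's matrix [12], but (7) holds for any potential and across the reaction.

### 2.2.2 The wake

For $L\ge1$ let $\chi_k=\min\{1,(k+1)/L\}$ and

$$\Psi_k(x)=\chi_k\,[W(x)-P(0)x]+(1-\chi_k)\,[W(x)+B]\ \ge0 .$$

This measures the energy against a reference pressure that rises gradually from $0$ at the free end to $P(0)$. Suppose that the loading is over and that bonds $0,\dots,n-2$ have reacted. Set

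$$Z_n=\tfrac12\sum_{k<n}v_k^2+\sum_{k<n-1}\Psi_k(x_k).$$

Summation by parts gives

$$\dot Z_n=-[p_{n-1}-\chi_{n-1}P(0)]\,v_{n-1}-P(0)\sum_{k<n}(\chi_k-\chi_{k-1})v_k .$$

Since $\sum(\chi_k-\chi_{k-1})^2\le1/L$,

$$|\dot Z_n|\le(|p_{n-1}|+C)\,|v_{n-1}|+C\sqrt{Z_n/L}.\tag{8}$$

# 3 CHEMICAL REACTION ON THE LATTICE

## 3.1 The two regimes

Write $\bar V_n=(V^2+2Gn)^{1/2}$.

**Theorem 1.** *Let $G>0$. There is $V_*$ such that, for every impact of strength $V\ge V_*$, the solution exists for all time and all bonds react, in order. There are increasing times $t_n$ at which $v_n=v_{n+1}=:V_n/2$, and for all $n\ge0$*

$$\tfrac12V_n^2=\tfrac12V^2+Gn+O(\log^{11}\bar V_n),\tag{9}$$

$$t_n=\frac1G\int_V^{\bar V_n}D(u)\,du+O(\log^5\bar V_n).\tag{10}$$

*At time $t_n$, particles $n$, $n+1$ and the bond between them hold the energy $\frac12V_n^2+O(\log^3\bar V_n)$. All other particles together have kinetic energy $O(\bar V_n\log\bar V_n)$. As $t\to\infty$,*

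$$N(t)\sim\frac{\alpha^2G}{8}\,\frac{t^2}{\log^2t}\quad\text{(Type I)},\qquad N(t)\sim\frac{G}{2\ell^2}\,t^2\quad\text{(Type II)}.\tag{11}$$

**Theorem 2.** *Let $G<0$.*

*(i) For every sufficiently strong impact, (9) holds with error $O(\log^{11}V)$ for all $n\le(V^2-V^{4/3})/(2|G|)$.*

*(ii) Consider any loading whose work never exceeds $H$. If the reacted bonds at time $t$ are finite in number and form $J$ intervals, then*

$$N(t)\le C\,(H+Jt).\tag{12}$$

*If $P(0)=0$, then $N(t)\le H/|G|$ whatever $J$ is. An impact then converts $V^2/(2|G|)+O(V^{4/3})$ bonds in all.*

Thus, for $G\ne0$, a finite-energy loading can produce a single front ($J=1$) with $N(t)/t\to\infty$ **if and only if $G>0$**.

## 3.2 Transfer of the pulse across one site

We say that the chain is in state $\mathcal S_n$ at a time $t_n\ge t_I$ if the following hold. Bonds $k\le n$ have reacted and bonds $k\ge n+2$ have not. Also $x_n>0$ and $v_n=v_{n+1}=V_n/2$. Finally, with $U=V_n$ and $\Lambda=\log U$,

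$$\begin{aligned}
&\text{(a)}\ \ \sup_{j\ge0}2^j(|y_{n+2+j}|+|v_{n+2+j}|)\le\Lambda^2/U, &&\text{(b)}\ \ |K_n|\le\Lambda^3,\\
&\text{(c)}\ \ |y_{n+1}-s(U)|\le\Lambda^4/U, &&\text{(d)}\ \ |y_{n-1}-D(U)|+|v_{n-1}|\le\Lambda^5/U,\\
&\text{(e)}\ \ |x_{n-2}|\le\Lambda^6/U.
\end{aligned}$$

Conditions on nonexistent particles are dropped. The increasing powers of $\Lambda$ keep constants from growing under iteration.

**Lemma.** *Suppose that $\mathcal S_n$ holds with $U$ sufficiently large, and that $Z_n(t_n)\le U^{7/4}$ for some $L\ge1$. Then $\mathcal S_{n+1}$ holds at a later time $t_{n+1}$, with*

$$V_{n+1}=U+O(\Lambda^3/U),\qquad t_{n+1}-t_n=D(U)/U+O(\Lambda^4/U^2).\tag{13}$$

*Bond $n+1$ reacts before bond $n+2$. Moreover,*

$$p_{n-1}=O(1),\ \ v_{n-1}=O(\Lambda^5/U)\ \text{ on }[t_n,t_{n+1}];\qquad v_n,\ x_{n-1}=O(\Lambda^5/U)\ \text{ at }t_{n+1}.\tag{14}$$

*Proof.* Relabel $n+j$ as $j$ and put $t_n=0$. The functions $d,s,D$ are evaluated at $U$. By (b) and (4), $x_0(0)=d+O(\Lambda^3/U^2)$. Hence (c) gives $y_0(0)=d+s+O(\Lambda^4/U)$.

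Let $\kappa=\min(1,\rho)/10$. Let $[0,T]$ be the longest interval on which $v_1\ge v_2$ and

$$t\le\Lambda^2/U,\quad |y_0-y_0(0)|,\,|y_2|\le s+\kappa,\quad |y_{-1}-D|\le\kappa,\quad |y_j|\le\kappa\ \ (j\ge3).\tag{15}$$

All these inequalities are strict at $t=0$. We show that those in (15) stay strict, so that the interval must end with $v_1=v_2$.

*Step 1: forces.* By (15),

$$|x_{-1}|,\,|x_2|\le2s+3\kappa,\qquad |x_0+x_1-d|\le3s+3\kappa .$$

For Type II we may assume $s\le\kappa/3$. So for both types $p_{-1}$ and $p_2$ are bounded. Bonds $j\ge3$ do not react, because $|x_j|\le2\kappa<\rho$.

The energy $\frac12(v_0^2+v_1^2+v_2^2)+w_0+w_1$ starts at $U^2/2+O(\Lambda^3)$ and changes at the rate $p_{-1}v_0-p_2v_2$. It therefore stays below $U^2$. Bond energies are bounded below, so the three velocities are $O(U)$ and $w_0,w_1\le CU^2$. Then (4) gives $x_0,x_1\le d+C$, and the bound on their sum gives $x_0,x_1\ge-C$.

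For $\{i,j\}=\{0,1\}$ we claim that

$$(1+|w_i|)(1+|w_j|)\le CU^2,\qquad |p_i|\,|w_j|\le C(U^2+|p_i|).\tag{16}$$

For Type I, each of the two bonds satisfies $1+|w|+|p|\le Ce^{\alpha x}$, and $e^{\alpha(x_0+x_1)}\le CU^2$. For Type II, $x_0+x_1\le1.4\,\ell$. One bond then has $x\le0.7\,\ell$, so its force and energy are bounded. In either case (16) follows.

*Step 2: duration.* Momentum balance gives

$$v_0+v_1+v_2=U+O(\Lambda^2/U).\tag{17}$$

Pressures are bounded below, so $\dot v_0=p_{-1}-p_0\le C$ and $v_0\le U/2+o(1)$. With $v_1\ge v_2$, this gives $v_1\ge U/5$. Since $y_1=x_1+y_2=O(\Lambda)$,

$$T\le C\Lambda/U .$$

*Step 3: the rest of the chain.* Let $A=\sup_{j\ge0}2^j(|y_{3+j}|+|v_{3+j}|)$. By (a), $A(0)\le\Lambda^2/(2U)$. As $R$ is Lipschitz and $p_2$ is bounded, $A(t)\le A(0)+C\int_0^t(1+A)$. Gronwall's inequality gives

$$A\le3\Lambda^2/(4U).\tag{18}$$

Behind the pulse, (8) gives $|\dot Z|\le C\sqrt Z$, so $|v_{-1}|,|v_{-2}|\le2U^{7/8}$. By (e), $x_{-2}$ remains $o(1)$, and $p_{-2}$ is bounded. Hence $\dot v_{-1}=O(1)$, and (d) yields

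$$v_{-1}=O(\Lambda^5/U),\qquad y_{-1}=D+O(\Lambda^5/U).\tag{19}$$

*Step 4: near conservation of $K$.* We have $p_0=p_{-1}-\dot v_0$ and $p_1=p_2+\dot v_2$, and both are bounded below. Hence $\int_0^T(|p_0|+|p_1|)\,dt\le CU$. Insert $v_2=(K_1+w_1)/v_1$ in (7) and use (16):

$$|\dot K_1|\le \frac CU|p_0|\,(|K_1|+1)+CU .$$

In the same way, $v_0=(K_0+w_0)/v_1$ gives this inequality for $K_0$, with $p_1$ in place of $p_0$. Initially $K_1=O(\Lambda^2)$ by (a) and (c), and $|K_0|\le\Lambda^3$. By Gronwall's inequality,

$$v_1v_2=w_1+O(\Lambda^2),\qquad v_0v_1=w_0+O(\Lambda^3).\tag{20}$$

In particular $v_0,v_2\ge-C\Lambda^3/U$.

*Step 5: displacements.* Suppose that $v_2\ge1$ at some instant. Then $w_1\ge cU$ by (20). Since $x_1\ge-C$, bond 1 has reacted and lies on the steep branch. By (16) and (20), $v_0=O(1)$. Thus $v_1=U-v_2+O(1)$ and $v_2\le U/2+C$, and

$$W(x_1)=v_2(U-v_2)\,[1+O(\Lambda^3/U)].$$

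By (4) and the bound on $p_2$,

$$\dot v_2=\Pi(v_2(U-v_2))\,[1+O(\Lambda^3/U)].$$

Exchanging the two bonds, we find that whenever $v_0\ge1$,

$$\dot v_0=-\Pi(v_0(U-v_0))\,[1+O(\Lambda^3/U)].$$

So $\{v_2\ge1\}$ is a terminal subinterval of $[0,T]$ and $\{v_0\ge1\}$ is an initial one. Outside its subinterval each velocity has modulus at most $1$, and contributes at most $T$ to the displacement. Define

$$\sigma(u)=\int_1^{\max(u,1)}\frac{z\,dz}{\Pi(z(U-z))}.$$

Using the velocity as integration variable, we obtain

$$y_2=\sigma(v_2)+O(\Lambda^3/U),\qquad y_0-y_0(0)=s-\sigma(v_0)+O(\Lambda^3/U).\tag{21}$$

Both values of $\sigma$ lie in $[0,s+C/U]$. Together with Steps 2 and 3, this shows that (15) remains strict. Therefore $v_1(T)=v_2(T)$.

*Step 6: the new state.* At time $T$, (20) gives $w_1\ge cU^2$. Then (16) gives $w_0=O(1)$, so $v_0=O(\Lambda^3/U)$. Now (17) gives the first part of (13). From (19) and (21),

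$$y_2=s+O(\Lambda^3/U),\qquad y_0=D+O(\Lambda^4/U),\qquad x_{-1}=O(\Lambda^5/U).$$

These bounds, with (18) and $K_1=O(\Lambda^2)$, are stronger than (a)–(e) at the next site. By (6), replacing $U$ by $V_{n+1}$ changes $s$ and $D$ by only $O(\Lambda^3/U^2)$. This proves $\mathcal S_{n+1}$ and (14).

By (20), $x_1(T)=d+O(\Lambda^3/U^2)$. Particles $0,1,2$ have thus moved by $s,d,s$, up to $O(\Lambda^4/U)$. Integrating (17) gives the second part of (13).

Finally, $x_2=o(1)$ while $v_2\le1$, and bond 1 has reacted by the time $v_2=1$. The bonds therefore react in order. ∎

## 3.3 Ignition and accumulation of energy

We now prove Theorem 1 and Theorem 2(i). Write $\Lambda_k=\log V_k$.

*Ignition.* Before any reaction all bond forces are bounded, and $t_I\le\rho/(2V)$. During the loading, therefore, $y_0\le\rho/2+O(V^{-2})$. Gronwall's inequality gives $\sup_{j\ge0}2^j(|y_{1+j}|+|v_{1+j}|)=O(1/V)$. No bond reacts, and at $t_I$ we have $v_0=V+O(1/V)$ and $K_0=O(1)$.

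From $t_I$ on, repeat the proof of the Lemma with $U=V$ and with the first two particles in the roles of particles 1 and 2. All terms involving the rear particle, its bond and the wake are absent, so (16) is not needed. The bound $x_1\ge-C$ now follows from $\dot x_1=v_1-v_2\ge0$. We obtain $\mathcal S_0$, with $V_0=V+O(V^{-1}\log^3V)$ and $t_0=O(V^{-1}\log V)$.

Assume now that the Lemma has carried the chain from $\mathcal S_0$ to $\mathcal S_n$.

*The wake.* Put $\Theta_n=1+\sum_{k<n}\Lambda_k/V_k$, so that $t_n\le C\Theta_n$. Fix any $L\ge1$. Follow $Z_k$ on $[t_k,t_{k+1}]$ for $k<n$, starting from $Z_0=0$ and ending with $Z_n(t_n)$. Let $Z^*$ be the largest value met.

At $t_{k+1}$, passing from $Z_k$ to $Z_{k+1}$ adds $\frac12v_k^2+\Psi_{k-1}(x_{k-1})$. Since $W(x)-P(0)x=O(x^2)$, (14) bounds this by

$$C\Lambda_k^{10}/V_k^2+C(1-\chi_{k-1}).$$

By (13) and (14), the first term of (8) contributes $O(\Lambda_k^6/V_k^2)$ during the transfer. Summing over $k$,

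$$Z^*\le C\Theta_n+CL+C\Theta_n\sqrt{Z^*/L}.$$

The choice $L=\Theta_n$ gives

$$Z_n(t_n)\le C\Theta_n.\tag{22}$$

*The pulse.* For $k\ge1$ define

$$E_k(t)=\tfrac12\sum_{j\ge k}v_j^2+\sum_{j\ge k-1}w_j-P(0)\,y_{k-1}.$$

State $\mathcal S_k$ gives $E_k(t_k)=\frac12V_k^2+O(\Lambda_k^3)$. Moreover $\dot E_k=[p_{k-1}-P(0)]\,v_{k-1}$, so $E_k$ changes by $O(\Lambda_k^6/V_k^2)$ on $[t_k,t_{k+1}]$. At $t_{k+1}$, (14) gives

$$E_{k+1}-E_k=G-\tfrac12v_k^2-[W(x_{k-1})-P(0)x_{k-1}]=G+O(\Lambda_k^{10}/V_k^2).$$

Summing, we find

$$\tfrac12V_n^2=\tfrac12V^2+Gn+O\Big(\log^3V+\Lambda_n^3+\sum_{k<n}\Lambda_k^{10}/V_k^2\Big).\tag{23}$$

*Induction for $G>0$.* Suppose that $\bar V_k/2\le V_k\le2\bar V_k$ for all $k\le n$. We have

$$\sum_{k<n}\bar V_k^{-1}\le C\bar V_n,\qquad \sum_{k<n}\bar V_k^{-2}\le C\log\bar V_n .$$

By (22), $Z_n(t_n)\le C\bar V_n\log\bar V_n$. This is below $V_n^{7/4}$ when $V$ is large, so the Lemma yields $\mathcal S_{n+1}$. Equation (23) at $n+1$ then gives (9), which restores the induction hypothesis. No constant depends on $n$.

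The statements about the location of the energy follow from (a), (b) and (22).

By (6) and (9),

$$D(V_k)/V_k=D(\bar V_k)/\bar V_k+O(\bar V_k^{-3}\log^{12}\bar V_k).$$

Summing (13) and comparing the sum with an integral gives (10). In particular $t_n\to\infty$, so the solution is global.

On $[t_n,t_{n+1}]$ we have $n+1\le N(t)\le n+3$. For Type I, (10) gives $t_n\sim2\bar V_n\log\bar V_n/(\alpha G)$. For Type II it gives $t_n\sim\ell\bar V_n/G$. Inverting, with $n\sim\bar V_n^2/(2G)$, proves (11) and Theorem 1.

*Induction for $G<0$.* In the stated range of $n$, $\bar V_n\ge V^{2/3}$. The two sums above are now $O(V)$ and $O(\log V)$. Hence $Z_n(t_n)\le CV\log V$, while $V_n^{7/4}\ge cV^{7/6}$. The same induction proves Theorem 2(i). ∎

## 3.4 Absence of runaway for $G<0$

We prove Theorem 2(ii). Let $S$ be the set of bonds that have reacted by time $t$, and assume $N=|S|\ge\max(H,1)$, since otherwise (12) is immediate. At all times up to $t$,

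$$\tfrac12\|v\|_2^2+\sum_kw_k\le H.\tag{24}$$

Unreacted bonds have $w_k\ge0$, and reacted bonds have $w_k\ge-B$. Hence $\|v\|_2^2\le2(H+BN)\le CN$, and so $\|y(t)\|_2\le Ct\sqrt N$.

For $L>0$ put $\eta_k=\min\{1,\operatorname{dist}(k,\mathbb Z\setminus S)/L\}$. Since $S$ consists of $J$ intervals,

$$\sum_{k\in S}(1-\eta_k)\le JL,\qquad \sum_k(\eta_k-\eta_{k-1})^2\le2J/L .$$

For $k\in S$, the two lower bounds on $W$ give

$$w_k\ge|G|+\eta_kP(0)x_k-(1-\eta_k)B.$$

Also $\sum\eta_kx_k=\sum(\eta_k-\eta_{k-1})y_k$. From (24) and the Cauchy–Schwarz inequality,

$$|G|N\le H+BJL+Ct\sqrt{JN/L}.$$

The choice $L=|G|N/[2(B+1)J]$ gives (12).

If $P(0)=0$, then $W\ge0$, and (24) gives $|G|N\le H$ directly. An impact has $H=V^2/2+O(1)$, and part (i) supplies the matching lower bound on the number of converted bonds. ∎

## 3.5 Toda products and mixtures

For the model (3),

$$G=\frac\beta\alpha e^{\alpha\delta}(e^{\alpha\rho}-1)-\beta\rho-(e^\rho-1-\rho),\qquad B=\frac\beta\alpha(e^{\alpha\delta}-1-\alpha\delta).\tag{25}$$

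Table I evaluates these formulas. Cases 3–5 keep their numbering from [1].

***Cases 3 and 4: a denser product, and a product with slower sound.*** The simulated reaction died out in both materials. Yet both have $G>0$, so both run away under a strong enough impact. The extinction seen in [1] depended on the loading used there.

***Case 5: an expanded product with faster sound.*** Here too $G>0$, and under a strong impact the growth never saturates. Ref. [1] described the trapping of the released energy as complete. In the runaway regime the trapped fraction tends to $G/Q\approx0.86$. The remainder, $B$ per bond, is left behind in product that has not had time to relax.

***Cases 6 and 7: no runaway of a single front.*** Case 6 is exothermic but has $G<0$, so exothermicity does not suffice. Case 7 has an expanded product with faster sound and also has $G<0$. The condition suggested by the simulations is thus neither necessary nor sufficient.

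***Heterogeneous reactants.*** Let $R_k$ and $\rho_k$ vary from bond to bond, with a common product. Assume uniform bounds and Lipschitz constants for $R_k$, and that the $\rho_k$ lie in a compact subset of $(0,\ell)$. The Lemma uses only these bounds, with $\inf\rho_k$ in the definitions of $\kappa$ and of an impact. Equation (23) then holds with $\sum_{k<n}G_k$ in place of $Gn$.

Suppose that the averages $n^{-1}\sum_{k<n}G_k$ converge to $g>0$. For large $V$, the quantity $V^2+2\sum_{k<n}G_k$ is comparable to $V^2+n$, so the induction is unchanged. Hence (11) holds with $g$ in place of $G$. Runaway needs only a positive mean, and individual bonds may be endothermic.

# 4 DISCUSSION

The feedback proposed in [1] operates for all time, in nonintegrable chains as well as in the Toda lattice. It is governed by the area between the two force curves. The natural length and the sound velocity of the product enter the criterion only through that area. For a hard-core product, the front moves asymptotically like a body with constant acceleration $G/\ell^2$, so it approaches no terminal detonation speed.

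The results have limits.

* The threshold $V_*$ is not computed. Theorem 1 concerns short strong impacts on a cold chain, and it does not cover the long, moderate pulse simulated in [1].
* The borderline $G=0$ is not decided. For $G<0$ and $P(0)\ne0$, the bound (12) does not exclude fast conversion that leaves an unbounded number of gaps.
* Polynomial potentials are not covered. Equal masses and nearest-neighbor forces in one dimension are essential to the proof.
* For Type I the peak compression eventually exceeds the lattice spacing, which the Toda and Morse potentials allow. Type II shows that runaway does not depend on this feature.

# REFERENCES

[1] H. J. Viljoen, L. L. Lauderback and D. Sornette, Phys. Rev. E 65, 026609 (2002); arXiv:cond-mat/0012496.

[2] L. Slepyan, A. Cherkaev and E. Cherkaev, J. Mech. Phys. Solids 53, 407 (2005).

[3] N. Gorbushin and L. Truskinovsky, *Supersonic kinks and solitons in active solids*, arXiv:1910.10052.

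[4] N. Gorbushin, A. Vainchtein and L. Truskinovsky, *Transition fronts and their universality classes*, arXiv:2104.05649.

[5] I. B. Shiroky and O. V. Gendelman, *Propagation of transition fronts in nonlinear chains with non-degenerate on-site potentials*, arXiv:1705.05555.

[6] M. Am-Shallem, Y. Zeiri, S. V. Zybin and R. Kosloff, Phys. Rev. E 84, 061122 (2011).

[7] G. Friesecke and K. Matthies, Physica D 171, 211 (2002).

[8] M. Herrmann and K. Matthies, *Asymptotic formulas for solitary waves in the high-energy limit of FPU-type chains*, arXiv:1502.03937.

[9] M. Herrmann, *High-energy waves in superpolynomial FPU-type chains*, arXiv:1511.00836.

[10] M. Herrmann and K. Matthies, *Stability of high-energy solitary waves in Fermi-Pasta-Ulam-Tsingou chains*, arXiv:1709.00948.

[11] U. Harbola, A. Rosas, M. Esposito and K. Lindenberg, *Pulse propagation in tapered granular chains: An analytic study*, arXiv:0905.4512; see also arXiv:1006.4129.

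[12] H. Flaschka, Phys. Rev. B 9, 1924 (1974).

**TABLE I**

Heats of reaction from (25), with $Q=G+B$. In the notation of [1], $\delta=\lambda_f/\lambda-1$, $\rho=-r_c$, $\alpha=\alpha_f$ and $\beta=\beta_f$. The last column is the fraction of the released energy trapped by a runaway pulse. Cases 6 and 7 are new.

| Case | $\delta$ | $\rho$ | $\alpha$ | $\beta$ | $G$ | $Q$ | $G/Q$ |
|---|---|---|---|---|---|---|---|
| 3 | −0.1 | 0.3 | 1.5 | 3.0 | 0.0284 | 0.0499 | 0.57 |
| 4 | 0.1 | 0.2 | 0.9 | 0.8 | 0.0104 | 0.0141 | 0.74 |
| 5 | 0.1 | 0.2 | 1.1 | 1.5 | 0.0532 | 0.0617 | 0.86 |
| 6 | −0.1 | 0.2 | 1.0 | 6.0 | −0.0194 | 0.0096 | – |
| 7 | 0.01 | 0.5 | 0.1 | 10.5 | −0.0099 | −0.0098 | – |
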